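\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FHP}{\operatorname{FHP}}
\newcommand{\NTP}{\operatorname{NTP}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Fractional Helly property in valued fields]{Nearest centers and
the fractional Helly property in henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

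\begin{abstract}
We give a short proof of the theorem of Chernikov and Jiang that a
henselian valued field of equicharacteristic $0$ has the fractional
Helly property if and only if its residue field and value group do. The
Ramsey argument and case analysis of the original proof are replaced by
one application of the pigeonhole principle. We also give direct proofs
of their bounds for ultraproducts of finite fields and of the $p$-adics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of sets has the \emph{fractional Helly property} ($\FHP$) if,
for some $k$, any finite list of its members in which a positive
proportion of the $k$-tuples intersect has a positive proportion of its
terms passing through one point. Katchalski and Liu \cite{KL} proved
this for convex sets in $\mathbb{R}^d$, and Matou\v{s}ek \cite{Mat} for
families of finite VC-dimension. Chernikov and Jiang \cite{CJ} call a
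structure $\FHP$ if all of its definable families have the property.
They place these structures between NIP and $\NTP_2$, and show that
ultraproducts of finite fields and of the $p$-adics are examples. Their
paper has several independent results. Our main subject is the transfer
principle behind the $p$-adic example, \cite[Theorem 8.5]{CJ}, which we
prove in Section \ref{sec:ake}.

\begin{thm*}[Theorem \ref{thm:ake}]
A henselian valued field $(K,\RV,\rv)$ of equicharacteristic $0$ is
$\FHP$ if and only if its residue field $\kk$ and its ordered value group
$\Gamma$ are $\FHP$.
\end{thm*}

The only earlier proof we know is the one in \cite{CJ}, which is modeled
on the burden computation of Chernikov and Simon \cite{CS}. It starts
from Flenner's theorem \cite{Fl} that a definable subset of $K$ is
determined by the leading terms $\rv(x-c)$ at finitely many
\emph{centers} $c$. For sets with one center, it extracts
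$\Delta$-indiscernible subsequences by Ramsey's theorem and treats
pseudo-convergent sequences and fans separately, each with subcases. An
induction with four further cases removes additional centers. Finally
$\RV$ is handled by splitting $\kk^\times\to\RV^\times\to\Gamma$ in a
saturated model.

We also start from Flenner's theorem, and then argue as follows. Suppose
that $k+1$ sets contain a point $a$, and let $c$ be the nearest to $a$
among all of their centers. Then the whole ball
$\{x:\rv(x-c)=\rv(a-c)\}$ lies in every one of the sets. Freezing the
set that supplied $c$ leaves $k$ intersecting subsets of $\RV$. This is
the entire reduction from $K$ to $\RV$. It uses no indiscernibles, no
case distinction, no induction and no addition in $\RV$. The property of
nearest centers involved is familiar from cell decomposition, and
underlies the notion of a ball $1$-next to a finite set in \cite{CHR}.
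For $\RV$ itself we observe that the argument of
\cite[Lemma 2.11(3)]{CJ} for products works for fibrations, so that no
splitting is needed.

The last two sections, which are not used in the proof of Theorem
\ref{thm:ake}, recover the two examples with their explicit bounds
\cite[Theorem 7.6 and Corollary 8.13]{CJ}. In Section \ref{sec:ms} we
condense the induction on dimension in \cite{CJ} to a pigeonhole
argument.

\begin{thm*}[Theorem \ref{thm:ms}]
If $M$ is MS-measurable and $\dim(M^x)\le d$, then every formula
$\varphi(x,y)$ satisfies $\FHP_{d+1}$, also relative to the normalized
measures on definable sets of parameters.
\end{thm*}

In Section \ref{sec:padic} we obtain the $p$-adic bound by refining the
nearest center argument. In \cite{CJ} it is deduced from a colorful
Helly theorem for Keisler measures and the inp-minimality theorem of
\cite{CS}; we need neither.

\begin{thm*}[Corollary \ref{cor:padic}]
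In an ultraproduct of fields $\mathbb{Q}_p$, or of fields
$\mathbb{F}_p((t))$, with $p\to\infty$, every formula $\varphi(x,y)$ with
$|x|\le d$ satisfies $\FHP_{2^d}$.
\end{thm*}

No result of \cite{CJ} is used in our proofs.

\section{Basic properties of $\FHP$ sets}\label{sec:basic}

\subsection{Random members of a family}

We write $[n]=\{1,\dots,n\}$. Definable means definable with parameters.
A \emph{definable family} is a family of sets $\varphi(M,b)$, where
$\varphi(x,y)$ is fixed and $b$ ranges over a definable set.

\begin{defn}
A family of sets $\F$ satisfies $\FHP_k$ if for every $\alpha>0$ there is
$\beta>0$ with the following property. Let $n\ge k$ and
$S_1,\dots,S_n\in\F$, with repetitions allowed. If
$\bigcap_{i\in I}S_i\ne\emptyset$ for at least $\alpha\binom nk$ of the
$k$-element sets $I\subseteq[n]$, then some point lies in $S_i$ for at
least $\beta n$ indices $i$. The family is $\FHP$ if it satisfies
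$\FHP_k$ for some $k$. A formula has one of these properties if the
family of its instances does, and a structure is $\FHP$ if all formulas
are.
\end{defn}

A \emph{random member} $S$ of $\F$ is a uniformly chosen term of a finite
non-empty list of members of $\F$. With $S_1,\dots,S_k$ independent
copies of $S$, put
\[
p_k(S):=\PP(S_1\cap\dots\cap S_k\ne\emptyset),\qquad
\delta(S):=\max_a\,\PP(a\in S).
\]

\begin{lem}\label{lem:random}
$\F$ satisfies $\FHP_k$ if and only if for every $\alpha>0$ there is
$\beta>0$ such that $p_k(S)\ge\alpha$ implies $\delta(S)\ge\beta$ for all
random members $S$ of $\F$.
\end{lem}

\begin{proof}
For a list of length $n\ge k$, let $\theta$ be the proportion of
$k$-element index sets with non-empty intersection. Then $\theta$ is the
probability that $S_1,\dots,S_k$ intersect, given that their indices are
distinct. Hence $p_k(S)\ge(k!/k^k)\theta$, which gives the ``if''
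direction. Also $\theta\ge p_k(S)-\binom k2/n$. This gives the converse,
since repeating the list makes $n$ arbitrarily large without changing
$p_k(S)$ or $\delta(S)$.
\end{proof}

We use this form of the definition from now on. As $p_{k+1}\le p_k$,
$\FHP_k$ implies $\FHP_{k+1}$.

\subsection{Fibrations}

We say that a definable set $X$ is $\FHP$ (or $\FHP_k$) if every
definable family of subsets of $X$ is. Both properties pass to definable
subsets and, by taking preimages, to definable images. A point is
$\FHP_1$. Both properties also pass to finite unions, because
$p_k(S)\le p_k(S\cap X)+p_k(S\cap Y)$ when $S\subseteq X\cup Y$.

\begin{lem}\label{lem:fib}
Let $\pi:X\to Y$ be a definable map, and let $(g_t:Z\to X)_t$ be a
definable family of maps such that each fiber of $\pi$ is contained in
some $g_t(Z)$. If $Y$ and $Z$ are $\FHP$, then so is $X$. If $Y$ is
$\FHP_k$ and $Z$ is $\FHP_l$, then $X$ is $\FHP_{kl}$.
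\end{lem}

\begin{proof}
Let $\F$ be a definable family of subsets of $X$. The sets $g_t^{-1}(S)$,
with $S\in\F$ and $t$ arbitrary, form a definable family in $Z$; say it
satisfies $\FHP_l$. The sets $\pi(S_1\cap\dots\cap S_l)$ with $S_i\in\F$
form a definable family in $Y$; say it satisfies $\FHP_k$.

Let $S$ be a random member of $\F$ with $p_{kl}(S)\ge\alpha$. Dividing
$kl$ copies of $S$ into $k$ groups of $l$, we see that
$p_k(\pi(S_1\cap\dots\cap S_l))\ge\alpha$. So some $y\in Y$ lies in
$\pi(S_1\cap\dots\cap S_l)$ with probability at least
$\alpha'=\alpha'(\F,\alpha)>0$. Choose $t$ with
$\pi^{-1}(y)\subseteq g_t(Z)$. Then $p_l(g_t^{-1}(S))\ge\alpha'$, so
$\delta(S)\ge\delta(g_t^{-1}(S))\ge\beta$ for some
$\beta=\beta(\F,\alpha)>0$.
\end{proof}

Taking $X=Y\times Z$ and $g_y(z)=(y,z)$ gives \cite[Lemma 2.11(3)]{CJ}:

\begin{cor}\label{cor:prod}
A structure is $\FHP$ if each of its sorts is an $\FHP$ set. If each sort
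is $\FHP_k$, then every $\varphi(x,y)$ with $|x|\le d$ satisfies
$\FHP_{k^d}$.
\end{cor}

\section{$\FHP$ transfers to henselian valued fields}\label{sec:ake}

\subsection{Definable sets in one variable}

Let $(K,v)$ be a henselian valued field of equicharacteristic $0$, with
valuation ring $\mathcal O$, maximal ideal $\mathfrak m$, residue field
$\kk$ and value group $\Gamma$. Put $\RV^\times=K^\times/(1+\mathfrak m)$
and $\RV=\RV^\times\cup\{0\}$, and let $\rv:K\to\RV$ be the natural map.
For $a\neq0$ we have $\rv(x)=\rv(a)$ if and only if $v(x-a)>v(a)$. The
valuation induces a map $v:\RV^\times\to\Gamma$ with kernel $\kk^\times$.

We work in $M=(K,\RV,\rv)$. The sort $K$ carries its ring structure. The
sort $\RV$ carries multiplication and the relation $\oplus$, the image
under $\rv$ of the graph of addition. We regard $\kk$ and $\Gamma$ as
imaginary sorts of $M$.

\begin{defn}
A finite non-empty set $C\subseteq K$ is a \emph{set of centers} for
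$S\subseteq K$ if whether $x\in S$ depends only on the tuple
$(\rv(x-c))_{c\in C}$.
\end{defn}

We quote the following standard consequences of relative quantifier
elimination. Item (3) is needed only in Section \ref{sec:padic}.

\begin{fact}\label{fac:qe}
\begin{enumerate}
\item \cite[Proposition 5.1]{Fl} Every definable subset of $K$ has a set
of centers.
\item (\cite{Pas}; see \cite[Corollary 5.25]{vdD}) A subset of $\kk$, or
of $\Gamma$, that is definable in $M$ is definable in the field $\kk$,
respectively in the ordered group $\Gamma$.
\item \cite[Proposition 4.3]{Fl} A subset of $\RV$ that is definable in
$M$ is definable in $(\RV,\cdot,\oplus)$.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:unif}
These statements hold in all elementary extensions of $M$, so by
compactness they are uniform in definable families. For (1), the
statement ``$\varphi(K,b)$ has a set of at most $m$ centers'' is first
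order in $b$, so one $m$ works for all $b$. In (2) and (3), finitely many
formulas of the smaller structure suffice for a given family, and they
can be coded into one (unless the sort is a single point, in which case
there is nothing to prove). In particular, if $\kk$ or $\Gamma$ is $\FHP$
as a structure, then it is an $\FHP$ set of $M$.
\end{rem}

\subsection{The nearest center}

For $c\in K$, $r\in\RV$ and $S\subseteq K$ put
\[
B(c,r):=\{x\in K:\rv(x-c)=r\},\qquad
S[c]:=\{r\in\RV:B(c,r)\subseteq S\}.
\]
If $S$ ranges over a definable family and $c$ ranges over $K$, the sets
$S[c]$ form a definable family of subsets of $\RV$. Since $B(c,r)$ is
never empty, for a random $S$ and a fixed $c$ we have
\begin{equation}\label{eq:lift}
\delta(S)\ge\delta(S[c]).
\end{equation}

\begin{lem}\label{lem:near}
Let $C$ be a set of centers for $S$, and let $a\in S$. If $c\in K$
satisfies $v(a-c)\ge v(a-e)$ for all $e\in C$, then $\rv(a-c)\in S[c]$.
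\end{lem}

\begin{proof}
Let $x\ne a$ satisfy $\rv(x-c)=\rv(a-c)$. Then $v(x-a)>v(a-c)\ge v(a-e)$,
and so $\rv(x-e)=\rv(a-e)$, for all $e\in C$. Hence $x\in S$.
\end{proof}

\begin{prop}\label{prop:K}
If $\RV$ is an $\FHP$ set, then so is $K$.
\end{prop}

\begin{proof}
Let $\F$ be a definable family of subsets of $K$. By Remark
\ref{rem:unif}, we can choose centers $c_1(S),\dots,c_m(S)$ for each
$S\in\F$, with $m$ independent of $S$. Take $k$ such that
$\{S[c]:S\in\F,\ c\in K\}$ satisfies $\FHP_k$. We show that $\F$
satisfies $\FHP_{k+1}$.

Let $S$ be a random member of $\F$ with $p_{k+1}(S)\ge\alpha$, and let
$S_0,\dots,S_k$ be independent copies. If they have a common point $a$,
choose among their centers one, $c=c_j(S_i)$, that maximizes $v(a-c)$. By
Lemma \ref{lem:near}, $\rv(a-c)$ lies in all of $S_0[c],\dots,S_k[c]$.
There are $m(k+1)$ pairs $(i,j)$. By pigeonhole and symmetry, there is
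$j$ with
\[
\PP\Big(\bigcap_{l=1}^k S_l[c_j(S_0)]\ne\emptyset\Big)
\ge\alpha':=\frac{\alpha}{m(k+1)}.
\]
As $S_0$ is independent of $S_1,\dots,S_k$, some fixed value $c$ of
$c_j(S_0)$ satisfies $p_k(S[c])\ge\alpha'$. By the choice of $k$ and
\eqref{eq:lift}, $\delta(S)\ge\delta(S[c])\ge\beta$ for some
$\beta=\beta(\F,\alpha)>0$.
\end{proof}

\begin{thm}\label{thm:ake}
Let $M=(K,\RV,\rv)$ be a henselian valued field of equicharacteristic
$0$. Then $M$ is $\FHP$ if and only if the field $\kk$ and the ordered
group $\Gamma$ are $\FHP$.
\end{thm}

\begin{proof}
If $M$ is $\FHP$, then so are $\kk^n$ and $\Gamma^n$ for all $n$, being
definable images of $\mathcal O^n$ and $(K^\times)^n$.

Conversely, if $\kk$ and $\Gamma$ are $\FHP$, they are $\FHP$ sets of $M$
by Remark \ref{rem:unif}. Each fiber of $v:\RV^\times\to\Gamma$ is the
image of $\kk^\times$ under a map $u\mapsto tu$ with $t\in\RV^\times$. By
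Lemma \ref{lem:fib}, $\RV^\times$ is $\FHP$, and hence so is $\RV$. By
Proposition \ref{prop:K}, $K$ is $\FHP$. By Corollary \ref{cor:prod}, $M$
is $\FHP$.
\end{proof}

\section{MS-measurable structures and finite fields}\label{sec:ms}

In this section $M$ is an \emph{MS-measurable} structure \cite{MS}. Thus
each non-empty definable set $X$ is assigned a pair
$(\dim X,\meas X)\in\mathbb N\times\mathbb R_{>0}$, equal to $(0,|X|)$
for finite $X$, and the following hold (see \cite[Proposition 5.7]{MS}
for sets in several variables).
\begin{enumerate}
\item In a definable family the pair takes finitely many values, each on
a definable set of parameters.
\item The dimension of a finite disjoint union is the largest dimension
of a part. Its measure is the sum of the measures of the parts of that
dimension.
\item If all fibers of a definable surjection $X\to Y$ have the pair
$(e,r)$, then $X$ has the pair $(e+\dim Y,\ r\meas Y)$.
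\end{enumerate}
For non-empty definable $X$, let $\mu_X(Z):=\meas(Z\cap X)/\meas X$ if
$Z\cap X$ is non-empty of dimension $\dim X$, and $\mu_X(Z):=0$
otherwise. This is a finitely additive probability measure on definable
sets. Given a definable $Z\subseteq X\times B$, partition $B$, or $X$,
according to the pair attached to the fiber of $Z$. Then (1)--(3) give
\begin{equation}\label{eq:fubini}
\int\mu_X(Z^b)\,d\mu_B(b)=\mu_{X\times B}(Z)=\int\mu_B(Z_a)\,d\mu_X(a),
\end{equation}
where the integrands are definable step functions. In particular
$\mu_B^{\otimes n}=\mu_{B^n}$. The two integrals also agree, by
linearity, if $\mu_B$ is replaced by a finitely supported measure.

Under the convention $\dim(M^n)\le n$ of \cite[Section 7]{CJ}, the next
theorem applies whenever $|x|\le d$.

\begin{thm}\label{thm:ms}
Let $\varphi(x,y)$ be a formula with $\dim(M^x)\le d$. There is
$\varepsilon>0$ with the following property. Let $\mu$ be a probability
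measure on $M^y$ that is finitely supported or of the form $\mu_B$, and
suppose that
\[
\mu^{\otimes(d+1)}\Big(\exists x\bigwedge_{i=1}^{d+1}\varphi(x,y_i)\Big)
\ge\alpha>0.
\]
Then $\mu(\varphi(a,y))\ge\varepsilon\alpha/(d+1)$ for some $a\in M^x$.
In particular, $\varphi$ satisfies $\FHP_{d+1}$.
\end{thm}

\begin{proof}
Given $b_1,\dots,b_{d+1}$, put $X_0:=M^x$ and
$X_{j+1}:=X_j\cap\varphi(M,b_{j+1})$. By (1), the measures of the
non-empty sets $X_j$ lie in a finite set depending only on $\varphi$ and
$d$. Let $\varepsilon$ be the least ratio of two of its elements.

If $X_{d+1}\ne\emptyset$, then the dimension cannot drop at all $d+1$
steps, so $\mu_{X_j}(\varphi(M,b_{j+1}))\ge\varepsilon$ for some
$j\le d$. For some $j$, the tuples with $X_j\neq\emptyset$ that satisfy
this inequality therefore have measure at least $\alpha/(d+1)$. By
\eqref{eq:fubini} we can fix $b_1,\dots,b_j$, and with them a non-empty
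$X=X_j$, so that
$\mu\{b:\mu_X(\varphi(M,b))\ge\varepsilon\}\ge\alpha/(d+1)$. Then
\[
\int\mu(\varphi(a,y))\,d\mu_X(a)=\int\mu_X(\varphi(M,b))\,d\mu(b)
\ge\frac{\varepsilon\alpha}{d+1},
\]
and some $a$ attains at least this average.
\end{proof}

Infinite ultraproducts of finite fields are MS-measurable of dimension
$1$ \cite{CDM,MS}, so the theorem applies to them. The proof also runs in
the finite fields themselves. It gives \cite[Corollary 7.9]{CJ} with no
lower bound on the size of the field:

\begin{cor}
For every ring formula $\varphi(x,y)$ with $|x|=d$ there is
$\varepsilon>0$ such that $\delta(S)\ge\varepsilon\,p_{d+1}(S)/(d+1)$ for
every random instance $S$ of $\varphi$ in every finite field.
\end{cor}

\begin{proof}
By the main theorem of \cite{CDM}, there is $C$ such that in every
$\mathbb F_q$ each non-empty $X_j$ satisfies
$C^{-1}q^e\le|X_j|\le Cq^e$ for some $e\in\{0,\dots,d\}$. If
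$X_{d+1}\neq\emptyset$, two of the $d+2$ sets $X_j$ have the same $e$, so
$|X_{j+1}|\ge C^{-2}|X_j|$ for some $j\le d$. Conclude as above, with
$\varepsilon=C^{-2}$ and $\mu_X$ the uniform measure on $X$.
\end{proof}

\section{Explicit bounds for ultraproducts of the $p$-adics}
\label{sec:padic}

We return to the setting of Section \ref{sec:ake}. Proposition
\ref{prop:K} and Lemma \ref{lem:fib} both increase the index $k$ in
$\FHP_k$. We show that the first increase can be avoided when $k\ge2$,
and the second when, in addition, each group $\kk^\times/(\kk^\times)^n$
is finite. These are counterparts for $\FHP_k$ of results on burden in
\cite{CS,Tou}. Throughout, $k\ge2$, and $i^+$ denotes the cyclic
successor of $i$ in $[k]$.

\subsection{From $\RV$ to $K$}

We draw the center from an auxiliary random sample, in the manner of
\cite{ClSh}. The observation in case (b) below appears in
\cite[Section 2]{CS}.

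\begin{prop}\label{prop:Ksharp}
If $\RV$ is $\FHP_k$, then so is $K$.
\end{prop}

\begin{proof}
Let $\F$ be a definable family of subsets of $K$, with sets of centers
$C(S)$ of size at most $m$. Let $S_1,\dots,S_k,S'_1,\dots,S'_N$ be
independent copies of a random member $S$, and put
$A:=\bigcup_tC(S'_t)$.

Suppose $a\in S_1\cap\dots\cap S_k$, and let $c\in A$ maximize $v(a-c)$.
Call $i$ \emph{near} if some $e_i\in C(S_i)$ has $v(a-e_i)>v(a-c)$. If
$i$ is near, then $e_i\in B(c,\rv(a-c))$. If it is not, then
$B(c,\rv(a-c))\subseteq S_i$ by Lemma \ref{lem:near}. One of the
following occurs.
\begin{enumerate}
\item[(a)] No $i$ is near. Then $\bigcap_iS_i[c]\ne\emptyset$ for some
$c\in A$. As $A$ is independent of the $S_i$, this has probability at
most $mN\max_{c\in K}p_k(S[c])$.
\item[(b)] Some $i$ is near and $i^+$ is not. Then $C(S_i)$ meets
$S_{i^+}$. For each $i$ this has probability at most $m\delta(S)$.
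\item[(c)] Every $i$ is near. Then
$v(e_1-e_2)>v(a-c)\ge v(a-c')=v(e_1-c')$ for all $c'\in A$. So some
center of $S_1$ is strictly nearer to $C(S_2)$ than to each $C(S'_t)$.
For a fixed point, at most one of the $N+1$ exchangeable sets
$C(S_2),C(S'_1),\dots,C(S'_N)$ is strictly the nearest. So this has
probability at most $m/(N+1)$.
\end{enumerate}
Therefore
\[
p_k(S)\le mN\max_{c\in K}p_k(S[c])+km\,\delta(S)+\frac m{N+1}.
\]
Assume $p_k(S)\ge\alpha$, and take $N=\lceil3m/\alpha\rceil$. Then one of
the first two terms is at least $\alpha/3$. In either case $\delta(S)$ is
bounded below in terms of $\F$ and $\alpha$; for the first term we use
the hypothesis and \eqref{eq:lift}.
\end{proof}

\subsection{From $\kk$ and $\Gamma$ to $\RV$}

The next lemma is a weak form of quantifier elimination for $\RV$
(compare \cite[Section 3]{CS}). Here $(\kk^\times)^n$ is the group of
$n$th powers.

\begin{lem}\label{lem:exc}
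For each definable family $\F$ of subsets of $\RV^\times$ there are $m,n$
as follows. Every $S\in\F$ has a set $E(S)\subseteq\Gamma$ of size at
most $m$ such that $r(\kk^\times)^n\subseteq S$ whenever $r\in S$ and
$v(r)\notin E(S)$.
\end{lem}

\begin{proof}
By Fact \ref{fac:qe}(3) and Remark \ref{rem:unif}, we may assume that
$\F$ is given by a formula $\varphi(r,b)$ of $(\RV,\cdot,\oplus)$, and
that $M$ is $\aleph_1$-saturated. By saturation the group
$D:=\bigcap_n(\kk^\times)^n$ is divisible. Let $\Gamma_b$ be the group
generated by the values of the non-zero entries of $b$.

Suppose that no positive multiple of $v(r)$ is in $\Gamma_b$, and let
$u\in D$. As $D$ is divisible, there is a homomorphism $h:\Gamma\to D$
which is trivial on $\Gamma_b$ and sends $v(r)$ to $u$. The map
$s\mapsto s\,h(v(s))$, $0\mapsto0$, is a multiplicative automorphism of
$\RV$ that preserves $v$ and fixes $\kk^\times$ pointwise. It also
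preserves $\oplus$. Indeed, two elements of different values have the one
of smaller value as their only sum; $s$ and $ws$ have only the sum
$(1+w)s$ when $w\in\kk^\times\setminus\{-1\}$; and the sums of $s\neq0$
and $-s$ are the elements of larger value, including $0$. The map fixes
$b$ and sends $r$ to $ur$, so $\varphi(r,b)$ implies $\varphi(ur,b)$.

By compactness, there are $n$ and finitely many equations
$\ell v(r)=\sum_i\ell_iv(b_i)$, with integer coefficients and $\ell\ge1$,
such that this implication holds for all $u\in(\kk^\times)^n$ whenever
none of the equations does. (Zero entries of $b$ are omitted from the
sums.) For given $b$, each equation has at most one solution
$v(r)\in\Gamma$. Let $E(S)$ be the set of these solutions.
\end{proof}

\begin{prop}\label{prop:RVsharp}
Assume that $\kk^\times/(\kk^\times)^n$ is finite for all $n\geq1$. If
$\kk$ and $\Gamma$ are $\FHP_k$ sets, then so is $\RV$.
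\end{prop}

\begin{proof}
It suffices to treat a definable family $\F$ of subsets of $\RV^\times$.
Take $m,n,E$ from Lemma \ref{lem:exc}, and let
$q:=[\kk^\times:(\kk^\times)^n]$. Let $T(S)$ be the set of
$\gamma\in\Gamma$ such that $S$ contains one of the $q$ cosets of
$(\kk^\times)^n$ in $v^{-1}(\gamma)$. The sets $T(S)$ form a definable
family, and $v(S)\subseteq T(S)\cup E(S)$. For a random member $S$ we
have $\delta(T(S))\le q\,\delta(S)$.

Given $\eta>0$, let $H:=\{\gamma:\PP(\gamma\in E(S))>\eta\}$, so that
$|H|\le m/\eta$. For $\gamma\in H$ fix $t_\gamma\in\RV^\times$ of value
$\gamma$, and put $S^\gamma:=\{u\in\kk^\times:t_\gamma u\in S\}$. These
sets lie in a definable family depending only on $\F$, and
$\delta(S^\gamma)\le\delta(S)$.

Suppose that independent copies $S_1,\dots,S_k$ have a common point, of
value $\gamma$. Then either $\gamma\in H$, or $\gamma\in\bigcap_iT(S_i)$,
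or for some $i$ the set $E(S_i)\setminus H$ meets
$E(S_{i^+})\cup T(S_{i^+})$. Conditioning on $S_i$ in the last case, we
get
\[
p_k(S)\le\sum_{\gamma\in H}p_k(S^\gamma)+p_k(T(S))+kmq\,\delta(S)+km\eta.
\]
Assume $p_k(S)\ge\alpha$, and take $\eta=\alpha/(4km)$. Then one of the
first three terms is at least $\alpha/4$. Each possibility bounds
$\delta(S)$ below in terms of $\F$ and $\alpha$, using $\FHP_k$ in $\kk$
for the first and in $\Gamma$ for the second.
\end{proof}

\subsection{Ultraproducts}

We require $p_i\to\infty$ below so that the field has equicharacteristic
$0$, as is implicit in \cite[Corollary 8.13]{CJ}.

\begin{cor}\label{cor:padic}
Let $K$ be $\prod_i\mathbb Q_{p_i}/\mathcal U$ or
$\prod_i\mathbb F_{p_i}((t))/\mathcal U$, where the primes $p_i$ tend to
infinity along the ultrafilter $\mathcal U$. Then every formula
$\varphi(x,y)$ of $(K,\RV,\rv)$ with $|x|\le d$ satisfies $\FHP_{2^d}$.
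\end{cor}

\begin{proof}
The residue field is an infinite ultraproduct of finite fields. So it is
an $\FHP_2$ set by Theorem \ref{thm:ms} and Remark \ref{rem:unif}, and
$[\kk^\times:(\kk^\times)^n]\le n$ for all $n$.

The value group is an ultrapower of $\mathbb Z$. By Presburger's
quantifier elimination, for each definable family in $\Gamma$ there are
$m,n$ such that every member is a union of at most $m$ \emph{pieces},
each the non-empty intersection of an interval with a coset of $n\Gamma$.
A piece either has a least element or is an initial segment of its coset.
Given a random member $S$, choose in each of the $n$ cosets a point
common to the finitely many initial segments of that coset which occur as
pieces. If two pieces meet, then either the least element of one lies in
the other, or both contain a chosen point. Thus
$p_2(S)\le(2m+n)\delta(S)$, and $\Gamma$ is $\FHP_2$.

By Propositions \ref{prop:RVsharp} and \ref{prop:Ksharp}, both $\RV$ and
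$K$ are $\FHP_2$. Now apply Corollary \ref{cor:prod}.
\end{proof}

\begin{rem}
Chernikov and Jiang conjecture that $2^d$ can be lowered to $d+1$
\cite[Conjecture 8.14]{CJ}. We do not prove this. In our argument the
exponential arises only in the last step, from Corollary \ref{cor:prod}.
\end{rem}

\end{document}
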